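\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\dd}{{\rm d}}

\begin{document}
\title{A short proof of the spread rate theorem\\ for branching Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Shiozawa's theorem on the number of particles
of a spatially inhomogeneous branching Brownian motion outside a linearly expanding ball.
The upper bound follows from a one-step estimate for an exponential weight
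and Doob's inequality. The lower bound follows from Chebyshev's inequality
for a binomial variable. We need no long time asymptotics of Feynman-Kac semigroups.
The proof also removes the assumption that the branching intensity
decays faster than every exponential.
\end{abstract}

\section{Introduction}

This paper deals with the speed at which a branching Brownian motion on $\R^d$ spreads
when reproduction is weak far from the origin.
We first give a short proof of the main theorem of Shiozawa \cite{S18},
under a weaker hypothesis.
We then read off the speed of the outermost particle, overall and in each direction,
and exhibit models to which only the weaker hypothesis applies.
\medskip

In the model, Brownian particles split at a rate given by a measure $\mu$,
which may be singular.
A particle splitting at $x$ has at least one child, and $Q(x)$ children on average.
Put $\nu=(Q-1)\mu$, and suppose that the bottom $\lambda$ of the spectrum of
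$-\Delta/2-\nu$ is negative.
The ground state $h$ of this operator defines a nonnegative martingale,
whose limit is denoted by $M_\infty$.

The speed $\sqrt{-\lambda/2}$ was found by Erickson \cite{E84} in dimension one.
Bocharov and Harris \cite{BH14} counted the particles beyond $\delta t$ at time $t$
when $\mu$ is a point mass on the line,
and Koralov and Molchanov \cite{KM13} described the population inside the front
for continuous rates with compact support.
Shiozawa \cite[Theorem 2.8]{S18} treated every dimension and every $\nu$ such that
$e^{\beta|x|}\nu(\dd x)$ is a $1$-Green tight Kato class measure for all $\beta>0$.
For the number $Z_t^{\delta t}$ of particles of norm at least $\delta t$ at time $t$,
he proved that almost surely,
\begin{itemize}
\item $Z_t^{\delta t}$ vanishes for all large $t$ if $\delta>\sqrt{-\lambda/2}$;
\item $t^{-1}\log Z_t^{\delta t}\to-\lambda-\sqrt{-2\lambda}\,\delta$ on $\{M_\infty>0\}$
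if $0\leq\delta<\sqrt{-\lambda/2}$.
\end{itemize}
We prove both assertions assuming only that $\nu$ itself is $1$-Green tight
(Theorem \ref{thm-main}).
As in \cite{S18}, no second moment or $L\log L$ condition is placed on the offspring law.

Most of the work in \cite{S18} goes into the upper bound.
There the mean of $Z_t^{\delta t}$ is evaluated from Takeda's long time asymptotics
of the Feynman-Kac functional \cite{T08} by an analysis of Laplace type integrals.
Gaugeability results of Chen \cite{C02} control the branching far from the origin.
A first moment formula for trajectories and a fluctuation estimate
then lead from integer to real times.

We replace all of these steps by a study of the single weight
$$g(x)=e^{\kappa|x|},\qquad \kappa=\sqrt{-2\lambda}.$$
A particle far from the origin hardly branches, so in one unit of time
its expected weight is multiplied by nearly $e^{\kappa^2/2}=e^{-\lambda}$.
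Near the origin the excess is bounded by a multiple of $h$,
and the expected $h$-weight is multiplied by exactly $e^{-\lambda}$.
Hence the mean total weight grows at exponential rate at most $-\lambda$.
As $g$ is convex, the total weight is a submartingale,
and Doob's inequality turns this into an almost sure bound at all large real times.
Each particle counted by $Z_t^{\delta t}$ weighs at least $e^{\kappa\delta t}$,
which gives the upper bound for every $\delta$ at once.

The ingredients are classical.
Counting particles by exponential weights is the usual additive martingale argument
(see, e.g., \cite[Section 10]{GHH07} and \cite{K05}).
Our one-step estimate is a Foster-Lyapunov drift inequality,
of the kind used for non-conservative semigroups in \cite{BCGM22,FRS21}.
The point of this paper is that their combination, with the weight $g$,
already yields the sharp exponent.
For the lower bound we keep the idea of \cite[Lemma 4]{BH14}, also used in \cite{S18}:
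let the population grow, and then follow one descendant of each particle.
We only shorten its execution, by arranging that the number of successful descendants
is exactly binomial.
\medskip

Later papers go further in other directions.
Shiozawa \cite{S19} allowed extinction, keeping the approach and the decay condition of \cite{S18}.
For compactly supported branching, Nishimori and Shiozawa \cite{NS22} found the limit law
of the maximal displacement by means of the spectral gap and second moments,
and Hebbar and Koralov \cite{HK26} described the particles near the front
by means of sharp heat kernel asymptotics.
We do not treat extinction, and our argument does not give these finer results
or the polynomial factors in \cite[Proposition 3.1]{S18}.
\medskip

Section \ref{sect-pre} describes the model, lists the standard facts that we use,
and states the results with an example. Section \ref{sect-prf} contains the proofs.
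We write $c$ and $C$ for positive constants whose values may change,
and we set $\log 0=-\infty$.

\section{Preliminaries and results}\label{sect-pre}

\subsection{Kato class measures and Feynman-Kac semigroups}

Let $(\{B_t\}_{t\geq0},\{P_x\}_{x\in\R^d})$ be the standard Brownian motion on $\R^d$.
Its resolvent density
$$G_\alpha(x,y)=\int_0^\infty e^{-\alpha t}(2\pi t)^{-d/2}e^{-|x-y|^2/(2t)}\,\dd t
\qquad(\alpha>0)$$
tends to $0$ as $|x-y|\to\infty$.

\begin{defn}
A positive Radon measure $\nu$ on $\R^d$ is in the \emph{Kato class} $\cK$ if
$$\lim_{\alpha\to\infty}\sup_{x\in\R^d}\int_{\R^d}G_\alpha(x,y)\,\nu(\dd y)=0.$$
It is \emph{$1$-Green tight}, written $\nu\in\cK_\infty(1)$, if in addition
$$\lim_{R\to\infty}\sup_{x\in\R^d}\int_{|y|\geq R}G_1(x,y)\,\nu(\dd y)=0.$$
\end{defn}

These are the classes used in \cite{S18};
see \cite[Section 3]{ABM91} for the equivalent forms of the Kato condition.
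Each $\nu\in\cK$ has a positive continuous additive functional $A^\nu$ with
\begin{equation}\label{eq-revuz}
E_x\left[\int_0^\infty e^{-t}\,\dd A_t^\nu\right]=\int_{\R^d}G_1(x,y)\,\nu(\dd y)
\qquad(x\in\R^d)
\end{equation}
(\cite[Proposition 3.8]{ABM91}, \cite[Section 5.1]{FOT11}).
Khasminskii's lemma (see \cite[Theorem 6.1]{ABM91}) gives
\begin{equation}\label{eq-khas}
\sup_{x\in\R^d}E_x\left[e^{cA_t^\nu}\right]<\infty\qquad(c,t>0).
\end{equation}
The Feynman-Kac semigroup acts on Borel functions $f\geq0$ by
$$p_t^\nu f(x)=E_x\left[e^{A_t^\nu}f(B_t)\right].$$
Set
$$\lambda=\inf\left\{\frac12\int_{\R^d}|\nabla u|^2\,\dd x-\int_{\R^d}u^2\,\dd\nu
\ \Big|\ u\in C_0^\infty(\R^d),\ \int_{\R^d}u^2\,\dd x=1\right\}.$$
If $\nu\in\cK_\infty(1)$ and $\lambda<0$, then there is a bounded, continuous
and strictly positive function $h$, normalized in $L^2(\R^d)$, such that
\begin{equation}\label{eq-eigen}
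p_t^\nu h(x)=e^{-\lambda t}h(x)\qquad(t\geq0,\ x\in\R^d)
\end{equation}
(\cite[Theorem 2.8 and Section 4]{T08}).
This function is needed to state the theorem, and we use no other property of it.

\subsection{Branching Brownian motions}

Let $\mu\in\cK$, and let $\{p_n(x)\}_{n\geq1}$ be a probability distribution
depending measurably on $x\in\R^d$.
Under $\bP_x$, one particle starts from $x$ and performs a Brownian motion
until $A^\mu$ reaches an independent exponential variable of mean one.
If it is then at $y$, it is replaced by $n$ particles at $y$ with probability $p_n(y)$.
The children evolve independently by the same rule (see \cite{INW}).

Let $\cG_t$ be the history up to time $t$, including the genealogy.
The \emph{branching property} says that, given $\cG_t$,
the particles alive at time $t$ start independent copies of the process from their positions.
The \emph{eldest line} of a particle is the path obtained by following it
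and passing to the first child at each splitting.
This path is a Brownian motion, since a first child always exists
and starts where its parent stopped.

Write $\bB_t^1,\dots,\bB_t^{Z_t}$ for the positions of the particles at time $t$, and put
$$Z_t(f)=\sum_{k=1}^{Z_t}f(\bB_t^k),\qquad
Q(x)=\sum_{n=1}^\infty np_n(x),\qquad \nu(\dd x)=(Q(x)-1)\mu(\dd x).$$
If $\nu\in\cK$, then the many-to-one formula
\begin{equation}\label{eq-mto}
\bE_x[Z_t(f)]=p_t^\nu f(x)
\end{equation}
holds for every Borel function $f\geq0$.
See \cite[Lemma 3.3]{S08} and \cite[Lemma 2.2]{NS22} for bounded $f$;
the general case follows by monotone convergence.
The population is thus finite at all times,
and $t\mapsto Z_t(f)$ is right continuous when $f$ is continuous.
By the branching property,
\begin{equation}\label{eq-cond}
\bE_x[Z_{t+s}(f)\mid\cG_t]=Z_t(p_s^\nu f).
\end{equation}
In particular, if $\nu\in\cK_\infty(1)$ and $\lambda<0$,
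then $M_t=e^{\lambda t}Z_t(h)$ is a nonnegative martingale.
Its almost sure limit is $M_\infty$.

\subsection{Results}

For $R\geq0$, let $Z_t^R$ be the number of indices $k$ with $|\bB_t^k|\geq R$.
The starting point $x\in\R^d$ is arbitrary in what follows.

\begin{thm}\label{thm-main}
Suppose that $\nu\in\cK_\infty(1)$ and $\lambda<0$.
\begin{enumerate}
\item[{\rm (i)}] For $\delta>\sqrt{-\lambda/2}$,
$$\lim_{t\to\infty}Z_t^{\delta t}=0,\quad\text{$\bP_x$-a.s.}$$
\item[{\rm (ii)}] For $0\leq\delta<\sqrt{-\lambda/2}$,
$$\lim_{t\to\infty}\frac1t\log Z_t^{\delta t}=-\lambda-\sqrt{-2\lambda}\,\delta,
\quad\text{$\bP_x$-a.s.\ on $\{M_\infty>0\}$.}$$
\end{enumerate}
\end{thm}

This contains \cite[Theorem 2.8]{S18}.
Indeed, it is assumed there that $e^{\beta|x|}\nu(\dd x)\in\cK_\infty(1)$ for all $\beta>0$,
and then the smaller measure $\nu$ is also in $\cK_\infty(1)$.

Let $L_t=\max_k|\bB_t^k|$. As in \cite[Corollary 2.9]{S18}, the spread rate follows at once.

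\begin{cor}\label{cor-main}
In the setting of Theorem {\rm\ref{thm-main}},
$L_t/t\to\sqrt{-\lambda/2}$ as $t\to\infty$, $\bP_x$-a.s.\ on $\{M_\infty>0\}$.
\end{cor}

\begin{proof}
We have $L_t\geq\delta t$ exactly when $Z_t^{\delta t}\geq1$.
Apply Theorem \ref{thm-main} to all positive rational $\delta\neq\sqrt{-\lambda/2}$.
\end{proof}

The directional result \cite[Theorem 2.10]{S18} extends as well.
For a unit vector $r$, let $Z_t^{R,r}$ be the number of indices $k$
with $\langle\bB_t^k,r\rangle\geq R$.
Let $L_t^r=\max_k\langle\bB_t^k,r\rangle$,
and let $Y_t^r$ be the position of any particle attaining this maximum.

\begin{thm}\label{thm-direction}
Suppose that $\nu\in\cK_\infty(1)$ and $\lambda<0$, and fix a unit vector $r$.
\begin{enumerate}
\item[{\rm (i)}] Both parts of Theorem {\rm\ref{thm-main}} hold for $Z_t^{\delta t,r}$.
\item[{\rm (ii)}] $L_t^r/t\to\sqrt{-\lambda/2}$ and $Y_t^r/t\to\sqrt{-\lambda/2}\,r$
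as $t\to\infty$, $\bP_x$-a.s.\ on $\{M_\infty>0\}$.
\end{enumerate}
\end{thm}

\subsection{Example}

The models of \cite[Subsection 2.4]{S18} with $\lambda<0$ satisfy our hypothesis.
The next model satisfies it too, but violates that of \cite{S18}.

\begin{exam}
Let $p_2\equiv1$ and $\nu(\dd x)=\mu(\dd x)=V(x)\,\dd x$,
where $V(x)=(1+|x|)^{-q}$ and $0<q<2$.
As $V$ is bounded and vanishes at infinity, and $\int G_\alpha(x,y)\,\dd y=1/\alpha$,
we have $\nu\in\cK_\infty(1)$.
For no $\beta>0$ is $e^{\beta|x|}\nu(\dd x)$ in $\cK$, because its density tends to infinity.
The test functions $R^{-d/2}u(\cdot/R)$, with $u$ supported in the unit ball,
give $\lambda\leq CR^{-2}-(1+R)^{-q}$, so that $\lambda<0$ in every dimension.
Finally, the second moment formula \cite[Lemma 2.2 (ii)]{NS22} and \eqref{eq-eigen} give
\begin{align*}
\bE_x[M_t^2]
&=e^{2\lambda t}p_t^\nu(h^2)(x)+2\int_0^te^{2\lambda s}p_s^\nu(Vh^2)(x)\,\dd s\\
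&\leq\|h\|_\infty h(x)\left(1+2/|\lambda|\right).
\end{align*}
Hence $\bE_x[M_\infty]=h(x)$, and $\{M_\infty>0\}$ has positive probability.
\end{exam}

\section{Proofs of Theorems \ref{thm-main} and \ref{thm-direction}}\label{sect-prf}

In this section $\nu\in\cK_\infty(1)$ and $\lambda<0$. We write
$$A=A^\nu,\qquad\kappa=\sqrt{-2\lambda},\qquad g(x)=e^{\kappa|x|},$$
so that $-\lambda=\kappa^2/2$ and $\sqrt{-\lambda/2}=\kappa/2$.

\subsection{Growth rate of the exponential weight}

\begin{prop}\label{prop-mean}
For every $a>-\lambda$ there is $K>0$ such that
$$p_n^\nu g\leq e^{an}(g+Kh)\qquad(n=1,2,\dots).$$
\end{prop}

\begin{proof}
We first show that $p_1^\nu g/g$ is bounded and that
\begin{equation}\label{eq-ratio}
\lim_{|x|\to\infty}\frac{p_1^\nu g(x)}{g(x)}=e^{\kappa^2/2}=e^{-\lambda}.
\end{equation}
Put $U=e^{\kappa(|B_1|-|B_0|)}$. Then $U\leq e^{\kappa|B_1-B_0|}$ and
$$\frac{p_1^\nu g(x)}{g(x)}=E_x[U]+E_x\left[(e^{A_1}-1)U\right]={\rm(I)}+{\rm(II)}.$$
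This is bounded in $x$ by \eqref{eq-khas} and the Cauchy-Schwarz inequality.

Fix a unit vector $r$. As $\rho\to\infty$, we have $|\rho r+y|-\rho\to\langle r,y\rangle$.
So by rotation invariance and dominated convergence, with $\rho=|x|\to\infty$,
$${\rm(I)}=E_0\left[e^{\kappa(|\rho r+B_1|-\rho)}\right]
\to E_0\left[e^{\kappa\langle r,B_1\rangle}\right]=e^{\kappa^2/2}.$$
Since $1-e^{-u}\leq\min\{u,1\}\leq\sqrt u$ for $u\geq0$,
H\"older's inequality and \eqref{eq-khas} give
$$0\leq{\rm(II)}\leq E_x[A_1]^{1/2}E_x\left[e^{4A_1}\right]^{1/4}
E_0\left[e^{4\kappa|B_1|}\right]^{1/4}\leq CE_x[A_1]^{1/2}.$$
By \eqref{eq-revuz}, for every $R>0$,
$$e^{-1}E_x[A_1]\leq\nu(\{|y|<R\})\sup_{|y|<R}G_1(x,y)
+\sup_{z\in\R^d}\int_{|y|\geq R}G_1(z,y)\,\nu(\dd y).$$
Letting $|x|\to\infty$ and then $R\to\infty$ shows that ${\rm(II)}\to0$.
This proves \eqref{eq-ratio}.

By \eqref{eq-ratio}, $p_1^\nu g\leq e^ag$ outside some closed ball.
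On that ball $p_1^\nu g$ is bounded and $h$ has a positive minimum.
Hence, for $K$ large enough,
$$p_1^\nu g\leq e^ag+K(e^a-e^{-\lambda})h\quad\text{on $\R^d$}.$$
Adding $p_1^\nu(Kh)=Ke^{-\lambda}h$, we get $p_1^\nu(g+Kh)\leq e^a(g+Kh)$.
Iteration yields $p_n^\nu g\leq p_n^\nu(g+Kh)\leq e^{an}(g+Kh)$.
\end{proof}

\subsection{Preliminary lemmas}

The first lemma gives the upper bounds.

\begin{lem}\label{lem-upper}
$\bP_x$-almost surely, for all $\delta\geq0$,
$$\limsup_{t\to\infty}\frac1t\log Z_t^{\delta t}\leq-\lambda-\kappa\delta.$$
\end{lem}

\begin{proof}
Since $A_s\geq0$ and $g$ is convex, Jensen's inequality gives
$p_s^\nu g(y)\geq E_y[g(B_s)]\geq g(y)$.
By \eqref{eq-cond}, $Z_t(g)$ is therefore a right continuous submartingale;
it is integrable by \eqref{eq-mto} and Proposition \ref{prop-mean}.
For $b>a>-\lambda$, Doob's inequality gives
$$\bP_x\left(\sup_{t\leq n}Z_t(g)>e^{bn}\right)\leq e^{-bn}p_n^\nu g(x)
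\leq e^{-(b-a)n}(g(x)+Kh(x)).$$
By the Borel-Cantelli lemma, almost surely $Z_t(g)\leq e^{b(t+1)}$ for all large $t$.
Now use $Z_t^{\delta t}\leq e^{-\kappa\delta t}Z_t(g)$,
and let $b$ decrease to $-\lambda$ along a sequence.
\end{proof}

The second lemma gives the lower bounds.
It counts the eldest lines that travel at speed $\kappa$
during the last fraction $\delta/\kappa$ of the time.

\begin{lem}\label{lem-lower}
Let $0<\delta<\kappa/2$ and $s_n=(1-\delta/\kappa)n$.
For each $n\geq1$, choose in a $\cG_{s_n}$-measurable way
a set $I_n$ of particles alive at time $s_n$ and a unit vector $r_k$ for each $k\in I_n$.
Let $N_n$ be the number of $k\in I_n$ whose eldest line $\{X_t^k\}_{t\geq s_n}$ satisfies
\begin{equation}\label{eq-success}
\langle X_t^k-X_{s_n}^k,r_k\rangle\geq\delta(n+1)\quad\text{for all $t\in[n,n+1]$}.
\end{equation}
Then, $\bP_x$-a.s.\ on the event
$\Gamma=\{\liminf_{n\to\infty}s_n^{-1}\log\#I_n\geq-\lambda\}$,
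$$\liminf_{n\to\infty}\frac1n\log N_n\geq-\lambda-\kappa\delta.$$
\end{lem}

\begin{proof}
Given $\cG_{s_n}$, the processes $u\mapsto\langle X_{s_n+u}^k-X_{s_n}^k,r_k\rangle$
are independent copies of a one-dimensional Brownian motion $W$ started at $0$.
So $N_n$ is conditionally binomial, with $\#I_n$ trials
and a nonrandom success probability $q_n$.
As $n-s_n=\delta n/\kappa$,
$$q_n\geq P\left(W_{\delta n/\kappa}-\delta(n+1)\in[1,2]\right)
P\left(\min_{0\leq u\leq1}W_u\geq-1\right)\geq cn^{-1/2}e^{-\kappa\delta n/2},$$
where we bounded the Gaussian density from below on an interval of length one.
On $\Gamma$, the conditional mean $m_n=q_n\#I_n$ thus satisfies
\begin{equation}\label{eq-mn}
\liminf_{n\to\infty}\frac1n\log m_n
\geq\frac{\kappa^2}2\left(1-\frac\delta\kappa\right)-\frac{\kappa\delta}2
=-\lambda-\kappa\delta>0.
\end{equation}
The conditional variance of $N_n$ is at most $m_n$, so by Chebyshev's inequality,
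$$\bP_x\left(N_n<m_n/2,\ m_n\geq n^2\right)\leq4/n^2.$$
Almost surely only finitely many of these events occur.
On $\Gamma$ we have $m_n\geq n^2$ for all large $n$ by \eqref{eq-mn},
and hence $N_n\geq m_n/2$ for all large $n$.
The claim now follows from \eqref{eq-mn}.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem {\rm\ref{thm-main}}]
If $\delta>\kappa/2$, then $-\lambda-\kappa\delta<0$, and Lemma \ref{lem-upper} gives (i).
The same lemma gives the upper bound in (ii).

Since $Z_t\geq e^{-\lambda t}M_t/\|h\|_\infty$, we have
\begin{equation}\label{eq-total}
\liminf_{t\to\infty}\frac1t\log Z_t\geq-\lambda,
\quad\text{$\bP_x$-a.s.\ on $\{M_\infty>0\}$}.
\end{equation}
This is the lower bound in (ii) for $\delta=0$.
For $0<\delta<\kappa/2$, apply Lemma \ref{lem-lower} to all the particles alive at time $s_n$,
with $r_k=X_{s_n}^k/|X_{s_n}^k|$ (a fixed unit vector if $X_{s_n}^k=0$).
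By \eqref{eq-total}, $\Gamma$ occurs almost surely on $\{M_\infty>0\}$.
As $\langle X_{s_n}^k,r_k\rangle\geq0$, a line satisfying \eqref{eq-success} has
$|X_t^k|\geq\langle X_t^k,r_k\rangle\geq\delta t$ for all $t\in[n,n+1]$.
Distinct lines consist of distinct particles,
so $Z_t^{\delta t}\geq N_n$ for all $t\in[n,n+1]$.
This gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm-direction}}]
(i) Since $Z_t^{\delta t,r}\leq Z_t^{\delta t}$, only the lower bound needs proof.
Let $0\leq\delta<\delta+\varepsilon<\kappa/2$.
Apply Lemma \ref{lem-lower} with $\delta+\varepsilon$ in place of $\delta$, with $r_k=r$,
and with $I_n$ the set of particles of norm less than $\varepsilon s_n$ at time $s_n$.
By Lemma \ref{lem-upper} and \eqref{eq-total},
$Z_t^{\varepsilon t}/Z_t\to0$ almost surely on $\{M_\infty>0\}$.
There $\#I_n/Z_{s_n}\to1$, and so $\Gamma$ occurs.
Each line counted by $N_n$ satisfies
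$$\langle X_t^k,r\rangle\geq(\delta+\varepsilon)(n+1)-\varepsilon s_n\geq\delta t
\qquad(n\leq t\leq n+1).$$
Hence $\liminf_{t\to\infty}t^{-1}\log Z_t^{\delta t,r}\geq-\lambda-\kappa(\delta+\varepsilon)$
almost surely on $\{M_\infty>0\}$.
Let $\varepsilon\to0$ along a sequence.

(ii) The limit of $L_t^r/t$ follows from (i),
because $L_t^r\geq\delta t$ exactly when $Z_t^{\delta t,r}\geq1$.
We finish as in \cite{S18}: by Corollary \ref{cor-main}, almost surely on $\{M_\infty>0\}$,
\[
|Y_t^r-L_t^r\,r|^2=|Y_t^r|^2-(L_t^r)^2\leq(L_t)^2-(L_t^r)^2=o(t^2).\qedhere
\]
\end{proof}

\end{document}
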